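\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\id{\operatorname{id}}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{terminology}{Terminology}

\begin{document}
\title{Realizing periodic maps as monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f\colon(\C^n,0)\to(\C,0)$ be a non-constant holomorphic germ with
a critical point at the origin. It has a Milnor fiber $F$ and a
monodromy map $h\colon F\to F$. If the critical point is isolated then
$F$ is homotopy equivalent to a bouquet of spheres \cite{milnor}, but
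in general much less is known about which pairs $(F,h)$ can occur.

We study this realization problem for maps of finite order. This is
the kind of monodromy that a weighted homogeneous polynomial has. Two
restrictions on the Lefschetz numbers are known to hold in any number
of variables:
\begin{itemize}
\item $\Lambda(h)=0$;
\item $\Lambda(h^2)$ is $0$ or $2$.
\end{itemize}
We show that they are the only ones, if one allows suspension and the
addition of two spheres whose contributions to all Lefschetz numbers
cancel. Up to these operations, every periodic map of a finite complex
which satisfies the two conditions is the monodromy of a weighted
homogeneous polynomial (Theorem \ref{th:converse}).

Neither operation changes the zeta function. We therefore obtain a
complete list of the monodromy zeta functions of hypersurface
singularities, with no periodicity assumption (Corollary
\ref{co:zeta}). This is a converse to theorems of A'Campo
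\cite{acampo1}, \cite{acampo2}. We also find Milnor fibers that are
rational homology spheres with arbitrary torsion, and we realize every
finite order automorphism of a finitely generated abelian group as a
homological monodromy.

Milnor fibers with torsion in their homology were found by Cohen,
Denham and Suciu \cite{cds}, and for reduced hyperplane arrangements
by Denham and Suciu \cite{denham-suciu}. The earlier work closest to
ours is that of Fern\'andez de Bobadilla \cite{bobadilla}. He showed
that the complement of any analytic germ $\{g_1=\dots=g_r=0\}$ is
homotopy equivalent to the Milnor fiber of $\sum y_jg_j$. Applied to
subspace arrangements (see \cite{ziegler}), this exhibits any finite
complex as a stable wedge summand of a Milnor fiber. However, there
are in general many other summands, and the monodromy is always
trivial. We use the same linear variables $y_j$. What is new here is
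that the monodromy is prescribed and the other summands are reduced to
one or two spheres.

Our results do not settle the whole realization problem. We do not
know when the two extra spheres can be omitted, we do not treat
monodromy of infinite order beyond its zeta function, and we make no
attempt to control the number of variables. The singularities that we
construct are in general non-isolated.

\section{Realization results}\label{sec:results}

We first recall the known restrictions.

\begin{theorem}[\cite{acampo1}, \cite{acampo2},
  \cite{denef-loeser}]\label{th:known}
  There are integers $\chi_m$, $m\ge1$, almost all zero, such that
  $$\Lambda(h^k)=\sum_{m\mid k}m\chi_m\qquad\text{for all $k\ge1$}.$$
  Moreover, $\chi_1=0$ and $\chi_2\in\{0,1\}$.\qed
\end{theorem}
\noindent
The statement about $\chi_2$ is the case $k=2$ of the formula of Denef
and Loeser. That formula identifies $\Lambda(h^2)$ with the Euler
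characteristic of $\{f_2=1\}$, where $f_2$ is the quadratic part of
$f$. If $f_2$ has rank $r$ this number is $1-(-1)^r$.

\begin{definition}
  A \emph{periodic map} $(K,g)$ is a non-empty finite simplicial
  complex with a simplicial automorphism. We write $(F,h)\simeq(K,g)$
  if there is a homotopy equivalence $F\to K$ which carries $h$ to $g$
  up to homotopy. The suspension $\Sigma K$ is unreduced and is based
  at one of its poles.

  A \emph{cancelling pair} is a wedge $S^a\vee S^b$ with $a-b$ odd,
  together with a self-map which has degree $1$ on both spheres or
  degree $-1$ on both spheres.
\end{definition}

\begin{terminology}
  A polynomial is \emph{weighted homogeneous} if its variables can be
  given positive rational weights $w_i$ so that every monomial has
  weight $1$. Its Milnor fiber can then be identified with
  $f^{-1}(1)$, and the monodromy multiplies the $i$-th coordinate by
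  $e^{2\pi\sqrt{-1}\,w_i}$ (see \cite{milnor}).
\end{terminology}

Our main result is the following.

\begin{theorem}\label{th:main}
  Let $(K,g)$ be a periodic map with $\Lambda(g)=\Lambda(g^2)=1$. Then
  there are a weighted homogeneous polynomial and integers $p,q\ge1$
  such that
  $$(F,h)\simeq
  \bigl(S^{2p-1}\vee\Sigma^{2q}K,\ \id\vee\Sigma^{2q}g\bigr).$$
\end{theorem}

The sphere cannot be left out here, since $\Lambda(h)=0$. The theorem
applies, for instance, to the identity map of any finite complex of
Euler characteristic $1$. Its proof occupies sections \ref{sec:model}
and \ref{sec:proof}. We first give its consequences.

\begin{theorem}\label{th:converse}
  For a periodic map $(K,g)$ the following are equivalent:
  \begin{enumerate}
  \item $\Lambda(g)=0$ and $\Lambda(g^2)\in\{0,2\}$;
  \item there is a hypersurface singularity for which $(F,h)$ is
    equivalent to the wedge of an even suspension of $(K,g)$ with a
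    cancelling pair.
  \end{enumerate}
  The singularity in {\rm(2)} can be chosen weighted homogeneous.
\end{theorem}

\begin{proof}
  If (2) holds then $\Lambda(g^k)=\Lambda(h^k)$ for all $k$, so (1)
  follows from Theorem \ref{th:known}.

  If $\Lambda(g)=\Lambda(g^2)=0$, apply Theorem \ref{th:main} to
  $(\Sigma^2K\vee S^2,\Sigma^2g\vee\id)$. This gives (2), with
  cancelling pair $S^{2p-1}\vee S^{2q+2}$.

  Suppose $\Lambda(g)=0$ and $\Lambda(g^2)=2$. Let $(K',g')$ be the
  join of $(K,g)$ with the interchange of two points. Then
  $$\Lambda(g'^k)-1=(-1)^{k+1}\bigl(\Lambda(g^k)-1\bigr),$$
  so the previous case gives a polynomial $f$ for $(K',g')$. By Oka's
  join theorem \cite{oka}, adding the square of a new variable to $f$
  joins $(F,h)$ with the interchange of two points once more. This
  takes a cancelling pair to a cancelling pair. It takes $(K',g')$ to
  the join of $(K,g)$ with a half-turn of the circle, which is
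  equivalent to $(\Sigma^2K,\Sigma^2g)$.
\end{proof}

\section{Monodromy in homology}

The integers $\chi_m$ of Theorem \ref{th:known} are equivalent to the
\emph{zeta function}
$$\zeta_f(t)=\prod_i\det\bigl(1-th_*\mid H_i(F;\C)\bigr)^{(-1)^i}
=\prod_m(1-t^m)^{\chi_m}.$$

\begin{corollary}\label{co:zeta}
  A rational function is the zeta function of a hypersurface
  singularity if and only if it is a finite product
  $\prod_{m\ge2}(1-t^m)^{\chi_m}$ with integer exponents and with
  $\chi_2\in\{0,1\}$. Each such function is the zeta function of a
  weighted homogeneous polynomial.
\end{corollary}

\begin{proof}
  Necessity is Theorem \ref{th:known}. Conversely, choose $M\ge2$ with
  $\chi_m=0$ for $m>M$. For each $m=2,\dots,M$ take $m$ copies of a
  non-empty finite graph of Euler characteristic $\chi_m$, and permute
  them cyclically. The disjoint union is a periodic map with
  $\Lambda(g^k)=\sum_{m\mid k}m\chi_m$, and Theorem \ref{th:converse}
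  applies to it.
\end{proof}

\begin{corollary}
  Let $M_1,\dots,M_r$ be finite abelian groups. There is a weighted
  homogeneous polynomial whose monodromy is homotopic to the identity,
  whose Milnor fiber has the rational homology of a sphere, and for
  which the torsion of $H_*(F;\Z)$ consists of $M_1,\dots,M_r$ in
  consecutive degrees.
\end{corollary}

\begin{proof}
  Apply Theorem \ref{th:main} to the identity map of a wedge of Moore
  spaces.
\end{proof}

\begin{corollary}
  Let $\alpha$ be an automorphism of finite order of a finitely
  generated abelian group $M$. Then $(M,\alpha)\cong(H_k(F;\Z),h_*)$
  for some weighted homogeneous polynomial and some $k$.
\end{corollary}

\begin{proof}
  Choose $d\ge3$ with $\alpha^d=1$, and a finite presentation of $M$
  over the group ring of $\Z/d$. Realize the presentation by attaching
  free orbits of $2$-cells and $3$-cells to a fixed point. We get a
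  periodic map with $H_2(K)=M$ and $\Lambda(g)=\Lambda(g^2)=1$. Apply
  Theorem \ref{th:main} and take $k=2q+2$.
\end{proof}

\section{The algebraic model}\label{sec:model}

In this section we construct a polynomial from a periodic map which
has no points of period $1$ or $2$ other than a base point. The
reduction to that case is left to section \ref{sec:proof}.

It is convenient to work stably. We write $(X,g)\sim(X',g')$ if there
is an isomorphism between the reduced suspension spectra which carries
$g$ to $g'$ in the stable homotopy category, and we use the same
notation for spectra. An equivariant map of finite complexes which is
an isomorphism in integral homology or cohomology gives such an
isomorphism. A unitary map is homotopic to the identity through
unitary maps. Hence smashing with the one-point compactification of a
complex representation is, up to $\sim$, an even suspension. We denote
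the Spanier--Whitehead dual by $D$, and put $D(X,g)=(DX,(Dg)^{-1})$.

\begin{proposition}\label{prop:model}
  Let $(Y,g)$ be a periodic map with a fixed base vertex, and suppose
  $g^2$ fixes no other point of $Y$. Then there is a weighted
  homogeneous polynomial with
  $$(F,h)\sim(S^{2a-1},\id)\vee\Sigma^{2b}D(Y,g)$$
  for some integers $a$ and $b$.
\end{proposition}

If $Y$ is a point then $f=xy$ will do, so we assume it is not.

Fix $d$ with $g^d=\id$. Our varieties are reduced, but may be
reducible. When $\C^*$ acts on a variety we say that a regular
function $\psi$ has \emph{weight} $w\in\frac1d\Z$ if
$\psi(\kappa\cdot p)=\kappa^{dw}\psi(p)$ for $\kappa\in\C^*$. We
denote by $T$ the action of $\omega=e^{2\pi\sqrt{-1}/d}$. It preserves
the functions of weight $1$.

We write $P^+$ for the one-point compactification of $P$. This will
only be applied to locally compact semialgebraic sets. For these $P^+$
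is a finite complex, and its reduced cohomology is the compactly
supported cohomology $H^*_c(P;\Z)$.

The first step is to find a variety with a function on it which
carries the topology of $Y$. At this stage weights of both signs are
allowed.

\begin{lemma}\label{le:variety}
  There is an affine variety $U$ with a $\C^*$-action and a function
  $\phi$ of weight $1$ such that:
  \begin{enumerate}
  \item $U$ has an invertible function $t$ of weight $1$;
  \item $U$ has functions $z_1,\dots,z_e$, with weights in
    $(0,\frac13]$, which have no common zero;
  \item the set $U_-=\{\Re\phi\le0\}$ satisfies
    $(U_-^+,T)\sim\Sigma^{2c+1}(Y,g)$ for some $c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We begin with an algebraic substitute for the unit interval. It is
  the Danielewski surface
  $$Q=\{(x,y,u)\in\C^3: xy=u(u-1)\},$$
  whose ``end points'' are the disjoint lines
  $L_i=\{x=0,\ u=i\}$, $i=0,1$. Let $J\subset Q$ be the subset where
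  $x\in\R_{\le0}$. The map
  $$(x,w)\mapsto\bigl(x,\ w(xw-1),\ xw\bigr)$$
  is an isomorphism $\C^2\to Q-L_1$. Thus $J-L_1\cong\R_{\le0}\times\C$
  has no compactly supported cohomology, and $S^2\cong L_1^+\to J^+$
  is a homology isomorphism. The symmetry $u\mapsto1-u$ gives the same
  for $L_0$. Since $J^+$ has dimension $3$, a generator of
  $H^2(J^+;\Z)$ is induced by a based map $r\colon J^+\to S^2$. This
  map is a homology isomorphism on each of $J^+$, $L_0^+$ and $L_1^+$.
  We will also use the function
  $$\theta=\frac{|u|}{|u|+|u-1|}\colon Q\to[0,1],$$
  which takes the value $i$ on $L_i$.

  Next we substitute $Q$ for the interval in a cubical complex, in the
  manner of a polyhedral product \cite{bbcg}. Let $K\subset Y$ be the
  complement of the open star of the base vertex and $A\subset K$ the
  link of that vertex. Then $Y$ is $K$ with a cone attached along $A$,
  and every $g$-orbit in $K$ has at least three points. Let $V$ be the
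  vertex set of $K$. Radial projection identifies $K$ equivariantly
  with
  $$\{\tau\in[0,1]^V:\max_v\tau_v=1,\text{ and the support of $\tau$
    is a simplex of $K$}\}.$$
  In this way $K$ and $A$ become unions of closed faces of the cube. A
  face is a product $\sigma=\prod\sigma_v$, each factor being $\{0\}$,
  $\{1\}$ or $[0,1]$. Replace these factors by $L_0$, $L_1$, $Q$
  respectively to get $Q_\sigma\subset Q^V$. Then
  $Q_\sigma\cap Q_{\sigma'}=Q_{\sigma\cap\sigma'}$. Put
  $$Q_K=\bigcup_{\sigma\subset K}Q_\sigma,\qquad J_K=Q_K\cap J^V,$$
  and define $Q_A$, $J_A$ and $J_\sigma$ likewise. The function
  $\theta$ gives an equivariant map $Q_K\to K$, so every $g$-orbit in
  $Q_K$ has at least three points.

  Applying $\theta$ and $r$ in each coordinate gives an equivariant
  map
  $$J_K^+\to K_+\wedge(S^2)^{\wedge V}.$$
  Its restriction $J_\sigma^+\to\sigma_+\wedge(S^2)^{\wedge V}$ is a
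  homology isomorphism for each face, by the K\"unneth theorem. By
  Mayer--Vietoris and induction on the number of faces, it is a
  homology isomorphism for $K$ and also for $A$. Now let
  \begin{align*}
    W&=(Q_K\times\{0\})\cup(Q_A\times\C)\subset Q^V\times\C,\\
    W_\R&=(J_K\times\{0\})\cup(J_A\times\R_{\le0}),
  \end{align*}
  and call the last coordinate $s$. The space $W_\R^+$ is the mapping
  cone of $J_A^+\to J_K^+$, so
  \begin{equation}\label{eq:real}
    (W_\R^+,g)\sim\Sigma^{2|V|}(Y,g).
  \end{equation}

  Define $U$ to be the quotient of $W\times\C^*$ by the free action of
  $\Z/d$ generated by $(w,\rho)\mapsto(gw,\omega^{-1}\rho)$. Let
  $\kappa\in\C^*$ act by
  $$(x_v,y_v,u_v,s,\rho)\mapsto
  (\kappa^dx_v,\ \kappa^{-d}y_v,\ u_v,\ \kappa^ds,\ \kappa\rho).$$
  Then $T[w,\rho]=[gw,\rho]$. The functions
  $$t=\rho^d,\qquad\phi=t+s+\sum_{v\in V}x_v$$
  have weight $1$, and (1) holds.

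  All $\C^*$-orbits in $U$ have dimension one, so they are closed. If
  the $g$-orbit of $w$ has $m$ points, then the stabilizer of
  $[w,\rho]$ has order $d/m$. The orbit of $[w,\rho]$ therefore has a
  nowhere vanishing function of weight $1/m\le1/3$. This extends to a
  function on $U$ of the same weight. Finitely many such functions
  have no common zero, which proves (2).

  For (3) we use the sets
  $$\Pi_\lambda=\{\zeta\in\C:\Re\zeta\le\lambda\}-\R_{\le0},
  \qquad\lambda\in\R.$$
  Each is a closed half-plane with a closed ray removed, so
  $H_c^*(\Pi_\lambda)=0$. By the Leray spectral sequence with compact
  supports, a space which maps to another with all fibers of this form
  also has $H^*_c=0$.

  Over $t\in\C-\R_{\le0}$ a choice of $\rho=t^{1/d}$ identifies $U$
  with a product. The open part of $U_-$ where $t\notin\R_{\le0}$ thus
  projects to $W$ with fibers $\Pi_\lambda$, and we can remove it
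  without changing $H_c^*$. What remains is
  $$\{(w,t)\in W\times\R_{<0}:\Re\phi\le0\}.$$
  For a single $v$, the variety $W$ is invariant under
  $(x_v,y_v)\mapsto(\kappa x_v,\kappa^{-1}y_v)$. Rescaling $x_v$ to $1$
  therefore maps the open part where $x_v\notin\R_{\le0}$ to a slice,
  again with fibers $\Pi_\lambda$, and we can remove this part too. We
  do this for each $v$ in turn, and then for $s$. We are left with the
  closed $T$-invariant subset $W_\R\times\R_{<0}$ of $U_-$, on which
  $T$ acts as $g\times\id$. Hence $(U_-^+,T)\sim\Sigma(W_\R^+,g)$, and
  (3) follows from (\ref{eq:real}).
\end{proof}

The second step is to describe $U$ by equations of weight less than
$1$ in variables of positive weight. We use the familiar device of
making equations quadratic by adding variables, but we must keep track
of the weights.

\begin{lemma}\label{le:equations}
  There are functions $\xi_1,\dots,\xi_a$ on $U$ with weights in
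  $(0,\frac13]$, where $\xi_i=z_i$ for $i\le e$ and $a>\dim U$, such
  that:
  \begin{enumerate}
  \item $\phi=H(\xi)$ for a polynomial $H$ of weight $1$;
  \item there are polynomials $g_1,\dots,g_l$, with weights in
    $(0,\frac23]$, such that $\xi$ is an isomorphism of $U$ onto
    $$\{\xi\in\C^a:g_1=\dots=g_l=0,\ (\xi_1,\dots,\xi_e)\ne0\}.$$
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $R$ be the coordinate ring of $U$, graded by weight. Write
  $1=\sum z_iz_i'$, where the weight of $z_i'$ is opposite to that of
  $z_i$. If $\psi$ has weight greater than $\frac13$ then
  $\psi=\sum z_i(z_i'\psi)$, and the $z_i'\psi$ have smaller positive
  weight. By induction, every homogeneous element of positive weight
  is a polynomial in elements with weights in $(0,\frac13]$.

  We can thus choose finitely many homogeneous generators of $R$, all
  of weight at most $\frac13$, so that $\phi$ is a polynomial in those
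  of positive weight. We include $t^{-1}$ and the $z_i$ among them.
  Choose a finite set of homogeneous defining relations, including one
  of weight $0$ which says that the generator $t^{-1}$ is invertible.
  After multiplying the others by powers of $t^{-1}$, we may assume
  that all the relations have weight at most $0$.

  We form a finite set $B$ of formal monomials in the generators.
  Start with $1$ and the generators. For each monomial occurring in a
  relation, order its factors by increasing weight and add all the
  initial products to $B$; these have weight at most $0$. Finally,
  close $B$ under multiplication by the $z_i$, as long as the weight
  stays at most $\frac13$. Every member of $B$ other than $1$ and the
  generators is a product of two shorter members. So $R$ is presented
  by variables $X_b$, $b\in B$, with relations of the forms
  \begin{equation}\label{eq:presentation}
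    X_1=1,\qquad X_bX_{b'}=X_{bb'},\qquad\sum\gamma_bX_b=0,
  \end{equation}
  where $b,b',bb'\in B$ in the second, and the monomials in a linear
  relation all have the same weight.

  As coordinates we take one $\xi_b$ for each $b\in B$ of positive
  weight. Then (1) holds. Fix $i\le e$. For $b\in B$ let $k(b)\ge0$ be
  least such that $\hat b=z_i^{k(b)}b$ has positive weight. Then
  $\hat b\in B$. If $bb'\in B$ then $k(b)+k(b')\ge k(bb')$, by
  minimality. The relations (\ref{eq:presentation}) give equations
  $$\xi_{\hat b}\,\xi_{\widehat{b'}}
  =\xi_{z_i}^{\,k(b)+k(b')-k(bb')}\,\xi_{\widehat{bb'}},
  \qquad\sum\gamma_b\,\xi_{\hat b}=0,$$
  which hold on $U$ and have weights in $(0,\frac23]$. Let
  $g_1,\dots,g_l$ be these equations, for all $i$.

  At a solution with $\xi_{z_i}\ne0$ the numbers
  $X_b=\xi_{\hat b}/\xi_{z_i}^{k(b)}$ satisfy (\ref{eq:presentation}),
  so they define a point of $U$. Moreover $X_b=\xi_b$ when $b$ has
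  positive weight. This gives a regular inverse to $\xi$ over
  $\{\xi_{z_i}\ne0\}$, and (2) follows. To arrange $a>\dim U$ we add,
  if necessary, a coordinate of weight $\frac13$ and an equation
  setting it to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
  The equations of Lemma \ref{le:equations} may have an uncontrolled
  set of solutions with $\xi_1=\dots=\xi_e=0$. We replace this set by
  a linear space, which will account for the extra sphere.

  Let $w_j$ be the weight of $\xi_j$, and let $N_j$ be the least
  integer with $N_jw_j>\frac13$. Then $N_jw_j\le\frac23$. For $i\le e$
  and $j\le a$ introduce a variable $\eta_{ij}$ of weight
  $N_jw_j-w_i>0$, and put
  $$g_{l+j}=\xi_j^{N_j}-\sum_{i=1}^e\xi_i\eta_{ij}.$$
  Our polynomial is
  \begin{equation}\label{eq:f}
    f=H(\xi)+\sum_{k=1}^{l+a}\mu_k\,g_k(\xi,\eta),
  \end{equation}
  where the $\mu_k$ are further variables. Every $g_k$ has weight in
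  $(0,\frac23]$, so $\mu_k$ can be given a weight in $[\frac13,1)$
  which makes $f$ weighted homogeneous. Its monodromy is $T$.

  Let $n=a+ea$, let $Z\subset\C^n$ be the common zero set of all the
  $g_k$, and let $Z_-=Z\cap\{\Re H\le0\}$. By homogeneity, the open
  set $\Omega=\{\Re f>0\}$ is the product of $F=f^{-1}(1)$ with a
  half-plane. Forgetting the $\mu_k$ maps $\Omega$ onto $\C^n-Z_-$,
  and each fiber is an open half-space or the whole of $\C^{l+a}$.
  Since $\Omega$ is open and the fibers are convex, a partition of
  unity gives a section, and $\Omega$ retracts linearly onto its
  image. So the $T$-equivariant maps
  $$F\hookrightarrow\Omega\to\C^n-Z_-=S^{2n}-Z_-^+$$
  are homotopy equivalences. As $T$ has degree $1$ on $S^{2n}$,
  Alexander duality in the form of Spanier and Whitehead gives
  \begin{equation}\label{eq:dual}
    (F,h)\sim\Sigma^{2n-1}D(Z_-^+,T).
  \end{equation}

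  It remains to identify $Z_-^+$. If $\xi_1=\dots=\xi_e=0$ at a point
  of $Z$, then $\xi=0$ there. Hence $Z$ is the disjoint union of the
  linear space $E=\{\xi=0\}\cong\C^{ea}$ and an open set
  $\widetilde U$, which is a bundle over $U$ with fiber $\C^{(e-1)a}$.
  Since $H$ vanishes on $E$, we have an equivariant cofibration
  sequence
  $$E^+\to Z_-^+\to\widetilde U_-^+,$$
  where $\widetilde U_-$ is the part of $\widetilde U$ over $U_-$.
  Here $E^+=S^{2ea}$, while $\widetilde U_-^+$ has dimension at most
  $2ea-2$ because $a>\dim U$. All stable maps from $\widetilde U_-^+$
  to $E^+$ or to $\Sigma E^+$ therefore vanish. So the sequence has a
  stable splitting, unique up to homotopy, and by uniqueness the
  splitting commutes with $T$. Thus
  $$(Z_-^+,T)\sim(S^{2ea},\id)\vee(\widetilde U_-^+,T).$$

  Finally, give $\C^a$ coordinates $\nu_j$ of weight $N_jw_j$. The
  formula
  $$(p,\eta,\nu)\mapsto
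  \Bigl(p,\ \eta_{ij}+\nu_j\,\overline{z_i(p)}/|z(p)|^2\Bigr)$$
  defines a $T$-equivariant homeomorphism
  $\widetilde U\times\C^a\to U\times\C^{ea}$ over $U$. It follows that
  $(\widetilde U_-^+,T)\sim\Sigma^{2(e-1)a}(U_-^+,T)$. By Lemma
  \ref{le:variety} this is an odd suspension of $(Y,g)$. Substituting
  in (\ref{eq:dual}) gives the proposition.
\end{proof}

The simplest example already shows the extra sphere. Let $Y$ consist
of a base point and $m\ge3$ cyclically permuted points. We can then
take $U=\C^*$, with a coordinate $\xi$ of weight $1/m$, and
$\phi=\xi^m$. Leaving out the padding coordinate, formula (\ref{eq:f})
gives $\xi^m+\mu(\xi^N-\xi\eta)$. After a change of the variable
$\eta$ this is
$$f=\xi^m+\xi\eta\mu.$$
Its Milnor fiber projects to $\xi\in\C^*$ with conics as fibers, and
these degenerate over the $m$-th roots of unity. It is therefore
homotopy equivalent to a torus with $m$ meridian disks attached. This
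is the wedge of a circle with $m$ two-spheres, and the monodromy
permutes the two-spheres cyclically.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We must pass from a condition on Lefschetz numbers to the actual
absence of points of period $1$ and $2$. Conner and Floyd
\cite{conner-floyd} discovered that fixed points of a cyclic action
can be traded for orbits of coprime lengths. Oliver \cite{oliver} and
Oliver and Petrie \cite{oliver-petrie} developed this into a theory
for finite complexes, in which Euler characteristics are the main
obstruction. The version we need is stable, and we derive it from a
theorem of Thomason.

We first recall the facts that will be used. Let $G$ be a finite
cyclic group with generator $g$. Let $\mathcal T$ be the category of
\emph{finite $G$-spectra}, that is, the triangulated subcategory of
the $G$-equivariant stable homotopy category generated by the orbits
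$(G/H)_+$; see \cite{lms}. It is closed under smash products and
duals, and its objects are compact. An object $X$ has an underlying
spectrum on which $g$ acts. We write $\widetilde\Lambda(g^k,X)$ for
the alternating sum of the traces of $g^k$ on its rational homology.

We need two general results on essentially small triangulated
categories.
\begin{itemize}
\item (Verdier; see \cite[Section 10.2]{kashiwara-schapira}.) Let
  $\mathcal L$ and $\mathcal N$ be full triangulated subcategories of
  $\mathcal T$. Suppose every morphism from an object of $\mathcal L$
  to an object of $\mathcal N$ factors through an object of
  $\mathcal L\cap\mathcal N$. Then
  $\mathcal L/(\mathcal L\cap\mathcal N)\to\mathcal T/\mathcal N$ is
  fully faithful.
\item (Thomason \cite[Theorem 2.1]{thomason}.) Let $\mathcal D$ be a
  strictly full triangulated subcategory of $\mathcal C$ such that
  every object of $\mathcal C$ is a summand of an object of
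  $\mathcal D$. Then an object of $\mathcal C$ lies in $\mathcal D$ if
  and only if its class lies in the image of
  $K_0(\mathcal D)\to K_0(\mathcal C)$.
\end{itemize}

\begin{lemma}\label{le:long}
  Suppose the order of $G$ is divisible by $12$. Let $X$ be a finite
  $G$-spectrum with
  $\widetilde\Lambda(g,X)=\widetilde\Lambda(g^2,X)=0$. Then some even
  suspension of $(X,g)$ is $\sim$ to a periodic map $(Y,g)$ which
  satisfies the hypothesis of Proposition \ref{prop:model}.
\end{lemma}

\begin{proof}
  For $m$ dividing $|G|$ let $O_m$ be the orbit with $m$ points, and
  call it \emph{long} if $m\ge3$. Let $\mathcal L\subset\mathcal T$ be
  the triangulated subcategory generated by the long orbits. The
  product of a long orbit with any orbit is a union of long orbits, so
  $\mathcal L$ is closed under smashing with objects of $\mathcal T$.
  The same is true of the subcategory $\mathcal N$ of objects whose
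  underlying spectrum is contractible. Put
  $\mathcal C=\mathcal T/\mathcal N$. Objects which are isomorphic in
  $\mathcal C$ are joined by equivariant maps that are equivalences of
  underlying spectra, so they are equivalent under $\sim$.

  We check the hypothesis of Verdier's result. Let $P$ be the sum of
  the complex characters of $G$ of order at least $3$. A subgroup
  fixes a non-zero vector of $P$ exactly when its index is at least
  $3$. So the unit spheres $S(kP)$ have only long orbits, and their
  union $S(\infty P)$ has contractible fixed set for every subgroup of
  index at least $3$. The projection $L\wedge S(\infty P)_+\to L$ is
  therefore an equivalence when $L$ is a long orbit, and hence for all
  $L\in\mathcal L$. By compactness, the identity of $L$ lifts to
  $L\wedge S(kP)_+$ for some $k$. Any morphism $L\to N$ with
  $N\in\mathcal N$ then factors as
  $$L\to L\wedge S(kP)_+\to N\wedge S(kP)_+\to N,$$
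  and $N\wedge S(kP)_+$ lies in $\mathcal L\cap\mathcal N$. It follows
  that the objects of $\mathcal C$ isomorphic to objects of
  $\mathcal L$ form a triangulated subcategory $\mathcal D$.

  The transfer $S^0\to(O_m)_+$ followed by the projection to $S^0$ has
  underlying degree $m$. Taking the difference for $m=4$ and $m=3$, we
  obtain equivariant stable maps
  $$S^0\to(O_4)_+\vee(O_3)_+\to S^0$$
  whose composition has underlying degree $1$. After smashing with any
  object of $\mathcal T$, this composition is an isomorphism in
  $\mathcal C$ and the middle term lies in $\mathcal L$. So every
  object of $\mathcal C$ is a summand of an object of $\mathcal D$,
  and Thomason's theorem applies.

  Write $[X]=\sum c_m[(O_m)_+]$ in $K_0(\mathcal T)$. By additivity of
  traces,
  $$\widetilde\Lambda(g,X)=c_1,\qquad
  \widetilde\Lambda(g^2,X)=c_1+2c_2.$$
  Thus $c_1=c_2=0$, and $X$ is isomorphic in $\mathcal C$ to some
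  $L\in\mathcal L$.

  Finally, for every $L\in\mathcal L$ there is a complex
  representation $P'$ such that $S^{P'}\wedge L$ is the suspension
  spectrum of a finite based $G$-complex whose orbits, except the base
  point, are long. Indeed, this property holds for long orbits and is
  preserved by shifts. It is preserved by mapping cones, because a
  stable map of finite $G$-complexes is represented by an actual
  $G$-map after smashing with the sphere of a large enough
  representation. By approximating its attaching maps we may take the
  complex to be simplicial. This gives $(Y,g)$.
\end{proof}

To prove Theorem \ref{th:main}, let $G$ be cyclic of order divisible
by $12$ and by the order of $g$. Let $X$ be the suspension spectrum of
the based $G$-complex $\Sigma^2K$. By hypothesis,
$\widetilde\Lambda(g,X)=\widetilde\Lambda(g^2,X)=0$. The equivariant
dual of $X$ has underlying pair $D(X,g)$. It satisfies the same two
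equations, since a rational representation of a finite group has the
same character as its dual.

Apply Lemma \ref{le:long} to this dual, and then Proposition
\ref{prop:model} to the resulting $(Y,g)$. We obtain a weighted
homogeneous polynomial $f$ and integers $a$, $b$ with
$$(F,h)\sim(S^{2a-1},\id)\vee\Sigma^{2b}(K,g).$$
Now add the squares of $2N$ new variables to $f$. By the join theorem
\cite{oka} this replaces $(F,h)$ by its $2N$-fold suspension. For
large $N$ the Freudenthal theorem realizes both the stable equivalence
and its compatibility with the monodromy at the level of spaces. These
spaces are simply connected, so the resulting map is a homotopy
equivalence. This completes the proof.\qed

\end{document}
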